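\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\IGW}{\mathsf{IGW}}
\newcommand{\dom}{\mathsf{Dom}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
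\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[Uniqueness and Sharp Rates for Gromov-Wasserstein Gradient Flows]{Uniqueness and Sharp Convergence Rates for\\ Gradient Flows in the Gromov-Wasserstein Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur constructed gradient flows for the inner product Gromov-Wasserstein (IGW) distance by an implicit scheme with step $\tau$. They proved convergence at rate $O(\sqrt\tau)$ in $\IGW$, and along a subsequence in $\W_2$, under a convexity hypothesis that has since been shown to exclude the relative entropy. We treat orthogonally invariant functionals that are semiconvex along the usual Wasserstein generalized geodesics. The flow equation has a unique solution for as long as the covariance stays nonsingular, which is forever if the functional is finite only on densities, and the whole scheme converges to it in $\W_2$. We determine the error up to a constant factor: it is comparable to the length of the first step. In particular, it is $O(\tau)$ exactly when the initial slope is finite. Under the original hypotheses, we improve the $\IGW$ rate from $O(\sqrt\tau)$ to $O(\tau)$. Finally, we show that convergence can fail after the covariance degenerates, and that it persists for all time if linear contractions do not increase the functional.
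\end{abstract}

\maketitle

\section{Introduction}

The scheme of Jordan, Kinderlehrer, and Otto \cite{JKO} is the implicit Euler method in the Wasserstein space $(\cP_2(\RR^d),\W_2)$. It is well understood for functionals that are semiconvex along generalized geodesics. The gradient flow is then unique, the scheme converges to it, and for initial data of finite slope the error has the optimal order $\tau$ in the step size \cite[Theorems 4.0.4 and 11.2.1]{AGS}. This paper proves the corresponding results in the Gromov-Wasserstein (GW) geometry.

\subsection{Gromov-Wasserstein Gradient Flows}

GW distances \cite{Memoli} compare distributions through their internal structure. The inner product GW (IGW) distance on $\cP_2(\RR^d)$ is given by
\begin{equation}\label{eq:igw}
\IGW(\mu,\nu)^2\coloneqq\inf\EE\big|\ip{X}{X'}-\ip{Y}{Y'}\big|^2,
\end{equation}
where $(X,Y)$ ranges over the couplings of $\mu,\nu$ and $(X',Y')$ is an independent copy. For an orthogonally invariant functional $\sF$, Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur \cite{Z} introduced the scheme that minimizes $\sF+\IGW(\cdot,\mu_{i-1})^2/(2\tau)$ and then aligns the minimizer with $\mu_{i-1}$ by an orthogonal map. Their main result \cite[Theorem 4.1]{Z} concerns functionals that are finite only on densities and semiconvex along \emph{generalized IGW geodesics}. On a short time interval, it gives convergence in $\IGW$ with error $O(\sqrt\tau)$, and convergence of a subsequence in $\W_2$, to a solution of
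\begin{equation}\label{eq:pide}
\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0,\qquad v_t\in\cI_{\rho_t},\qquad-\cL_{\rho_t}[v_t]\in\partial\sF(\rho_t).
\end{equation}
Here $\cL_\rho[v](x)\coloneqq2\Sigma_\rho v(x)+2\big(\int yv(y)^\intercal d\rho\big)x$ is the mobility operator, $\Sigma_\rho\coloneqq\int xx^\intercal d\rho$ is the (uncentered) covariance, and $\cI_\rho$ consists of the fields for which $\int yv(y)^\intercal d\rho$ is symmetric.

This leaves open the true rate, the uniqueness of solutions to \eqref{eq:pide}, and the $\W_2$ convergence of the whole scheme. The convexity hypothesis is also restrictive. The problem of handling potential, interaction, and entropy terms together was raised in \cite[Remark 4.1]{Z}, and the hypothesis fails for the relative entropy with respect to a Gaussian \cite{KGKZ}.

\subsection{Contributions}

Our main result, Theorem \ref{thm:main}, assumes only the standard Wasserstein notion of semiconvexity. It does not require densities, and it allows many initial data of infinite energy. We prove that \eqref{eq:pide} has a unique maximal solution $\rho$, which can cease to exist only through degeneration of its covariance. On any compact interval $[0,T]$ of existence, the piecewise constant interpolation $\bar\mu_\tau$ of the iterates $\mu_0,\mu_1,\ldots$ satisfies
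\[
\sup_{t\le T}\W_2\big(\bar\mu_\tau(t),\rho_t\big)\asymp\W_2(\mu_0,\mu_1).
\]
The error is therefore $o(\sqrt\tau)$ for all data of finite energy, and it is $O(\tau)$ if and only if the initial slope is finite. For strongly convex functionals that are finite only on densities, such as the Gaussian relative entropy, the estimate is uniform on $[0,\infty)$.

Three further results complete the picture. Theorem \ref{thm:old} gives the rate $O(\tau)$ in $\IGW$ under the hypotheses of \cite[Theorem 4.1]{Z}, on every bounded interval. Proposition \ref{prop:counter} shows that the scheme may have several limits once the covariance has degenerated, so the time restriction in Theorem \ref{thm:main} cannot be dropped. Theorem \ref{thm:collapse} removes this restriction, and allows singular initial covariances, when linear contractions do not increase $\sF$.

The proof of Theorem \ref{thm:main} does not measure errors in $\IGW$. By duality, an optimal IGW coupling is optimal for a quadratic cost weighted by a matrix, but the matrix depends on the pair of measures. A generalized IGW geodesic thus mixes two different weights. We use a single weight, and observe that the resulting curves are ordinary Wasserstein generalized geodesics with a linearly transformed base. Adding the squared distance between covariances to the weighted cost accounts for the nonlocal part of $\cL_\rho$.

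\subsection{Literature Review}

Besides \cite{Z}, the closest work is that of Karumanchi, Goldfeld, Kato, and Zhang \cite{KGKZ}. They adapt the construction of \cite{Z} to the Gaussian relative entropy, extend that flow to all times, identify it through a linear Fokker-Planck equation, and prove exponential convergence to equilibrium. To our knowledge, neither a rate beyond $O(\sqrt\tau)$ nor uniqueness for \eqref{eq:pide} in a general class of functionals was known. The dual form of GW problems is due to \cite{Vayer,ZGMS}, and the idea of freezing the dual matrix in a proximal step is from \cite{Z}. A different covariance-weighted geometry is studied in \cite{BEHMS}.

First-order estimates for the implicit Euler method with nonsmooth convex energies are classical in Hilbert spaces \cite{Rulla,NSV}. Our Lemma \ref{lem:compare} adapts the interpolation argument of \cite{NSV} and \cite[Chapter 4]{AGS} to a distance that changes from step to step. Evolution variational inequalities with a prescribed time-dependent distance appear in \cite{KS}; here the distance depends on the solution. For general metric spaces and costs, see \cite{MS,AFSS,Laschos}. Those works assume convexity properties relative to the cost that defines the scheme, and their general error bounds have order $\sqrt\tau$. The passage from optimal to arbitrary couplings at the end of the proof of Lemma \ref{lem:closure} is in the spirit of \cite{GT}.

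\section{Background and Preliminaries}

\subsection{Notations}

We write $\cP_2=\cP_2(\RR^d)$, $\cP_2^{\ac}$ for the measures with a density, $M_2(\mu)=\tr\Sigma_\mu$, and $\|X\|_2^2=\EE\|X\|^2$. For matrices, $\ip{A}{B}=\tr(A^\intercal B)$, $\|\cdot\|_\F$ is the associated norm, and $\preceq$ is the semidefinite order. Set
\[
\cK_\kappa\coloneqq\{\mu\in\cP_2:\ \kappa^{-1}I\preceq\Sigma_\mu\preceq\kappa I\}.
\]
A weakly compact subset of $\cP_2^{\ac}$ with bounded second moments lies in some $\cK_\kappa$, because $\int\ip{e}{x}^2d\mu$ is positive and jointly lower semicontinuous in $\mu$ and the unit vector $e$. The symbols $c$, $\lesssim$, and $\asymp$ stand for positive constants that may change from line to line, but never depend on the step size or on the choice of discrete solution.

\subsection{Optimal Transport}

A functional $\sF:\cP_2\to\RR\cup\{\infty\}$ is \emph{$\lambda$-convex along generalized geodesics} if, for all $\sigma\in\cP_2$ and $\nu_0,\nu_1\in\dom(\sF)$, there is a triple $(U,Y,Z)$ with laws $\sigma,\nu_0,\nu_1$ such that $(U,Y)$ and $(U,Z)$ are $\W_2$-optimal and the laws $\nu_s$ of $(1-s)Y+sZ$ satisfy
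\begin{equation}\label{eq:convex}
\sF(\nu_s)\le(1-s)\sF(\nu_0)+s\sF(\nu_1)-\tfrac\lambda2s(1-s)\|Y-Z\|_2^2,\qquad s\in[0,1].
\end{equation}
This is \cite[Definition 9.2.4]{AGS} with an arbitrary base $\sigma$, the ``outer'' version in the terminology of \cite{DFN}. We put $\Lambda\coloneqq\max(-\lambda,0)$.

The slope is $|\partial\sF|(\mu)\coloneqq\limsup_{\nu\to\mu}(\sF(\mu)-\sF(\nu))^+/\W_2(\mu,\nu)$, with value $\infty$ outside $\dom(\sF)$. If $\sF$ is proper, lower semicontinuous, and $\lambda$-convex, then its slope is lower semicontinuous. If moreover $\lambda>0$, then $\sF$ is bounded below, has bounded sublevel sets, and satisfies $\sF-\inf\sF\le|\partial\sF|^2/(2\lambda)$. See \cite[Section 2.4]{AGS}.

\subsection{Inner Product Gromov-Wasserstein Distance}

The cost of a coupling in \eqref{eq:igw} equals
\begin{equation}\label{eq:cost}
\|\Sigma_\mu\|_\F^2+\|\Sigma_\nu\|_\F^2-2\big\|\EE[XY^\intercal]\big\|_\F^2 .
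\end{equation}
The infimum is attained, and $\IGW$ is a pseudometric that is weakly lower semicontinuous in each variable and satisfies
\begin{equation}\label{eq:upper}
\IGW(\mu,\nu)^2\le2\big(M_2(\mu)+M_2(\nu)\big)\W_2(\mu,\nu)^2;
\end{equation}
see \cite[Proposition 3.1, Lemmas 3.2 and 4.1]{Z}. We call $(\mu,\nu)$ \emph{aligned} if some optimal coupling, called an aligned coupling, has a symmetric positive semidefinite cross-covariance $\EE[XY^\intercal]$. By polar decomposition, $(\mu,O_\sharp\nu)$ is aligned for some $O\in\mathrm O(d)$.

\subsection{Subdifferential Calculus}

For $\mu\in\dom(\sF)$, the strong subdifferential $\partial\sF(\mu)$ consists of the $\xi\in L^2(\mu;\RR^d)$ such that
\[
\sF(\nu)-\sF(\mu)\ge\EE\ip{\xi(X)}{Z-X}-o(\|Z-X\|_2)
\]
over all $\nu$ and all couplings $(X,Z)$ of $\mu,\nu$. When $\mu$ has a density, couplings induced by maps are dense among those with given marginals, so this agrees with \cite[Definition 2.2]{Z}. If $\sF$ is orthogonally invariant, the choice $Z=e^{sJ}X$ with $J$ skew-symmetric shows that $\EE[\xi(X)X^\intercal]$ is symmetric.

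\section{Weighted Wasserstein Comparisons and Convexity}\label{sec:weighted}

This section introduces the distances in which we compare solutions. Its three lemmas are proved in Section \ref{sec:proofs3}.

\subsection{Wasserstein Comparisons}

For a symmetric matrix $A$, define
\[
\W_A^2(\mu,\nu)\coloneqq\min\EE\ip{X-Y}{A(X-Y)},\qquad\sQ_A(\mu,\nu)\coloneqq2\W_A^2(\mu,\nu)+\tfrac12\|\Sigma_\mu-\Sigma_\nu\|_\F^2,
\]
and call the minimizing couplings \emph{$A$-optimal}. The quantity $\sQ_A(\mu,\nu)$ is nondecreasing in $A$ and Lipschitz in $(A,\mu,\nu)$ on bounded sets. For $A\succeq0$ it is the square of a pseudometric. If $\kappa^{-1}I\preceq A\preceq\kappa I$ and $B\succeq0$, then on $\{M_2\le R\}$,
\begin{equation}\label{eq:weights}
\sQ_A\asymp\W_2^2,\qquad|\sQ_A-\sQ_B|\lesssim\|A-B\|_\F\,\W_2^2,
\end{equation}
with constants depending on $\kappa,R$. Indeed, $\|\Sigma_\mu-\Sigma_\nu\|_\F\le2\sqrt R\,\W_2(\mu,\nu)$, and $(1-\eta)A\preceq B\preceq(1+\eta)A$ for $\eta=\kappa\|A-B\|_\F$. For such $A$, every $A$-optimal coupling has $\|X-Y\|_2\le\kappa\W_2(\mu,\nu)$.

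The first lemma complements \cite[Lemma 3.2]{Z} with a bound that needs no control of the smallest eigenvalue.

\begin{lemma}[Aligned pairs and chains]\label{lem:aligned}
If $(X,Y)$ is an aligned coupling of $\mu,\nu$ and $K=\EE[(X-Y)(X-Y)^\intercal]$, then
\begin{equation}\label{eq:aligned}
\|\Sigma_\mu-\Sigma_\nu\|_\F^2+\ip{K}{\Sigma_\mu+\Sigma_\nu}\le2\,\IGW(\mu,\nu)^2.
\end{equation}
If $\nu_0,\ldots,\nu_n\in\{M_2\le R\}$ are consecutively aligned and $\ell=\sum_i\IGW(\nu_{i-1},\nu_i)$, then $\nu_0,\nu_n$ have a coupling $(X_0,X_n)$ such that, with constants depending on $R,d$,
\begin{equation}\label{eq:chain}
\|\Sigma_{\nu_0}(X_n-X_0)\|_2\lesssim\ell,\qquad\|X_n-X_0\|_2\lesssim\ell^{1/3}.
\end{equation}
\end{lemma}

\subsection{Convexity and Differentiation}

Convexity along generalized geodesics does not depend on the weight.

\begin{lemma}[Weighted generalized geodesics]\label{lem:geodesics}
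Let $\sF$ be $\lambda$-convex along generalized geodesics, $A\succeq0$, $\mu\in\cP_2$, and $\nu_0,\nu_1\in\dom(\sF)$. There is a triple $(X,Y,Z)$ with laws $\mu,\nu_0,\nu_1$ such that $(X,Y)$ and $(X,Z)$ are $A$-optimal and \eqref{eq:convex} holds. If $A\succ0$, there is an $A$-optimal coupling $(Y,Z)$ of $\nu_0,\nu_1$ such that
\begin{equation}\label{eq:subgradient}
\EE\ip{\xi(Y)}{Z-Y}\le\sF(\nu_1)-\sF(\nu_0)+\tfrac\Lambda2\|Z-Y\|_2^2\qquad\text{for all }\xi\in\partial\sF(\nu_0),
\end{equation}
and such that the same holds with the two endpoints exchanged.
\end{lemma}

Let $\rho$ be a $\W_2$-continuous solution of the continuity equation with a Borel field $v$, and suppose that $\|v_t\|\coloneqq\|v_t\|_{L^2(\rho_t)}$ is integrable in time. We write
\begin{equation}\label{eq:xi}
S_t\coloneqq\Sigma_{\rho_t},\qquad L_t\coloneqq\int xv_t(x)^\intercal d\rho_t,\qquad\xi_t(x)\coloneqq-2S_tv_t(x)-(L_t+L_t^\intercal)x.
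\end{equation}

\begin{lemma}[Differentiation]\label{lem:derivative}
The curve $\rho$ is absolutely continuous, and the following holds for all $t$ outside a null set. We have $\dot S_t=L_t+L_t^\intercal$. Any coupling $(X,Z)$ of $\rho_t$ with any $\nu\in\cP_2$ can be extended by variables $X_s\sim\rho_s$ such that $X_s=X+(s-t)v_t(X)+o(|s-t|)$ in $L^2$. For any symmetric $A$, the function $J(s)=2\EE\ip{X_s-Z}{A(X_s-Z)}+\frac12\|S_s-\Sigma_\nu\|_\F^2$ then satisfies
\begin{equation}\label{eq:derivative}
J'(t)=2\EE\ip{\xi_t(X)}{Z-X}+4\EE\ip{(A-S_t)v_t(X)}{X-Z}-\EE\ip{X-Z}{\dot S_t(X-Z)}.
\end{equation}
\end{lemma}

\section{IGW Gradient Flows}\label{sec:flows}

Except in Theorem \ref{thm:old} and its proof, we work under the following hypothesis.

\begin{assumption}[Objective]\label{ass:main}
The functional $\sF:\cP_2\to\RR\cup\{\infty\}$ is proper, invariant under $\mathrm O(d)$, weakly lower semicontinuous on each set $\{M_2\le R\}$, and $\lambda$-convex along generalized geodesics for some $\lambda\in\RR$.
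\end{assumption}

We call $\mu_0\in\cP_2$ \emph{admissible} if $\Sigma_{\mu_0}\succ0$ and
\begin{equation}\label{eq:dini}
\int_0^1\omega(t)\frac{dt}t<\infty,\qquad\text{where}\quad\omega(t)^2\coloneqq\inf_{\nu\in\cP_2}\Big\{\W_2(\mu_0,\nu)^2+t\big(1+\sF(\nu)^+\big)\Big\}.
\end{equation}
Every $\mu_0\in\dom(\sF)$ satisfies \eqref{eq:dini}, since then $\omega(t)\lesssim\sqrt t$.

\begin{remark}[Examples of functionals]\label{rem:examples}
Assumption \ref{ass:main} holds for any nonnegative combination of
\[
\int\mu\log\mu\,dx,\qquad\int\mu^m\,dx\ \ (m>1),\qquad\int V\,d\mu,\qquad\iint W(x-y)\,d\mu(x)\,d\mu(y),
\]
where the first two are infinite outside $\cP_2^{\ac}$, and $V,W:\RR^d\to\RR$ are radial, semiconvex, and bounded below. See \cite[Section 9.3]{AGS}; bases without a density are reached by approximation and lower semicontinuity. If $V,W$ grow at most quadratically, then $\sF(\mu_0*\mathcal N(0,\epsilon^2I))\lesssim\epsilon^{-p}$ for some $p>0$ and all $\epsilon\le1$, so $\omega(t)\lesssim t^{1/(p+2)}$. Every measure with nonsingular covariance is then admissible, including point clouds.
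\end{remark}

\paragraph{\textbf{Minimizing movement scheme.}} A \emph{discrete solution} with step $\tau>0$ is a sequence $(\mu_i)_{i\ge0}$ starting at $\mu_0$ such that
\begin{equation}\label{eq:scheme}
\mu_i\in\argmin_{\nu\in\cP_2}\ \sF(\nu)+\frac1{2\tau}\IGW(\mu_{i-1},\nu)^2,\qquad(\mu_{i-1},\mu_i)\text{ is aligned}.
\end{equation}
This is the scheme of \cite{Z}. Its interpolation is $\bar\mu_\tau(t)\coloneqq\mu_{\lceil t/\tau\rceil}$.

\begin{definition}[IGW gradient flow]
An IGW gradient flow on an interval $[0,T)$ or $[0,T]$ is a $\W_2$-continuous curve $\rho$ with $\Sigma_{\rho_t}\succ0$ for all $t$, for which there is a Borel field $v$ satisfying \eqref{eq:pide} with $\|v_t\|$ integrable on compact subintervals. The continuity equation holds in distributions, and the two inclusions hold for a.e.\ $t$.
\end{definition}

In the notation \eqref{eq:xi}, the two inclusions are equivalent to the single condition
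\begin{equation}\label{eq:single}
\xi_t\in\partial\sF(\rho_t).
\end{equation}
Indeed, $\xi_t=-\cL_{\rho_t}[v_t]$ when $L_t$ is symmetric. Conversely, under \eqref{eq:single} the matrix $M=\int\xi_t(x)x^\intercal d\rho_t$ is symmetric. Since $M-M^\intercal=S_t(L_t-L_t^\intercal)+(L_t-L_t^\intercal)S_t$ and $S_t\succ0$, so is $L_t$.

\begin{theorem}[IGW gradient flow]\label{thm:main}
Let $\sF$ satisfy Assumption \ref{ass:main} and let $\mu_0$ be admissible. Discrete solutions exist for all $\tau>0$, and there is $T_*\in(0,\infty]$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item \textbf{Existence and uniqueness:} There is an IGW gradient flow $\rho$ on $[0,T_*)$ starting at $\mu_0$, and every IGW gradient flow starting at $\mu_0$ is a restriction of it. If $T_*<\infty$, then $\rho_t$ converges in $\W_2$, as $t\uparrow T_*$, to a measure in $\dom(\sF)$ with singular covariance. In particular, $T_*=\infty$ if $\dom(\sF)\subset\cP_2^{\ac}$.

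\item \textbf{Exact order of convergence:} For $0<T<T_*$ there are $c,\tau_0>0$ such that every discrete solution with $\tau\le\tau_0$ satisfies
\begin{equation}\label{eq:exact}
\W_2(\mu_0,\mu_1)\le\sup_{t\le T}\W_2\big(\bar\mu_\tau(t),\rho_t\big)\le c\,\W_2(\mu_0,\mu_1).
\end{equation}
This error is $O(\omega(\tau))$, and it is $o(\sqrt\tau)$ if $\sF(\mu_0)<\infty$. It is $O(\tau)$ if and only if $|\partial\sF|(\mu_0)<\infty$, and it is of exact order $\tau$ if $0<|\partial\sF|(\mu_0)<\infty$.

\item \textbf{Uniformity in time:} If $\lambda>0$ and $\dom(\sF)\subset\cP_2^{\ac}$, then \eqref{eq:exact} holds with the supremum over all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness at grid points]
The order $\tau$ is not an artifact of the interpolation. For $\sF(\mu)=\frac12\|\Sigma_\mu\|_\F^2=\frac12\IGW(\mu,\delta_0)^2$, the triangle inequality shows that the dilations of $\mu_0$ by $(1+\tau)^{-i/2}$ form a discrete solution. The limit is the dilation by $e^{-t/2}$. For $1/\tau\in\mathbb N$, the error at $t=1$ is asymptotic to $\frac\tau4\sqrt{M_2(\mu_0)/e}$.
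\end{remark}

The method also applies under the convexity hypothesis of \cite{Z}. Write $G(Y)=\ip{Y}{Y'}$, where primes denote an independent copy. A functional is \emph{$\lambda$-convex along generalized IGW geodesics} if \eqref{eq:convex} holds with $2\|G(Y)-G(Z)\|_2^2$ in place of $\|Y-Z\|_2^2$, whenever $(X,Y,Z)$ has marginals in $\dom(\sF)$ and is obtained by gluing aligned couplings $(X,Y)$ and $(X,Z)$ with nonsingular cross-covariances.

\begin{theorem}[Convexity along generalized IGW geodesics]\label{thm:old}
Let $\sF$ be invariant under $\mathrm O(d)$, bounded below, weakly lower semicontinuous, and $\lambda$-convex along generalized IGW geodesics, and let $\mu_0\in\dom(\sF)\subset\cP_2^{\ac}$. There is a curve $\rho:[0,\infty)\to\dom(\sF)$ such that, for every $T>0$ and every discrete solution with $\tau$ small enough,
\[
\IGW(\mu_0,\mu_1)\le\sup_{t\le T}\IGW\big(\bar\mu_\tau(t),\rho_t\big)\le c_T\,\IGW(\mu_0,\mu_1).
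\]
This error is $o(\sqrt\tau)$, and it is $O(\tau)$ if $|\partial\sF|(\mu_0)<\infty$.
\end{theorem}

The hypotheses of Theorem \ref{thm:old} are contained in \cite[Assumption 1]{Z}, while \cite[Assumption 2]{Z} gives $\partial\sF(\mu_0)\ne\emptyset$ and hence a finite slope. The error in \cite[Theorem 4.1]{Z} is therefore $O(\tau)$.

\medskip
The proof of Theorem \ref{thm:main} has four steps:
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item derive a variational inequality for one step, and bound the length of discrete solutions (Sections \ref{sec:evi} and \ref{sec:apriori});
\item prove uniqueness for \eqref{eq:pide} (Section \ref{sec:unique});
\item show that discrete solutions converge to a solution (Section \ref{sec:limit});
\item compare the scheme directly with that solution (Section \ref{sec:rate}).
\end{enumerate}
Two technical lemmas are proved in Section \ref{sec:proofs4}. For a discrete solution, we write
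\[
\sF_i=\sF(\mu_i),\quad\Sigma_i=\Sigma_{\mu_i},\quad\sQ_i=\sQ_{\Sigma_i},\quad D_i=\IGW(\mu_{i-1},\mu_i),\quad w_i=\W_2(\mu_{i-1},\mu_i),
\]
and $\ell_\tau(t)=\sum_{1\le i\le\lceil t/\tau\rceil}D_i$. We let $C_i$ be the cross-covariance of an aligned coupling of $\mu_{i-1},\mu_i$, and $K_i=\Sigma_{i-1}+\Sigma_i-2C_i\succeq0$ the matrix in \eqref{eq:aligned}. Testing \eqref{eq:scheme} with $\mu_{i-1}$, and with measures near $\mu_i$ using \eqref{eq:upper}, gives
\begin{equation}\label{eq:basic}
D_i^2\le2\tau(\sF_{i-1}-\sF_i),\qquad|\partial\sF|(\mu_i)\le2\sqrt{M_2(\mu_i)}\,D_i/\tau.
\end{equation}

\subsection{Discrete-time variational inequality}\label{sec:evi}

\begin{proposition}[Variational inequality]\label{prop:evi}
For all $i\ge1$ and $\nu\in\dom(\sF)$,
\begin{equation}\label{eq:evi}
\sQ_{\Sigma_i-\frac{\tau\Lambda}2I}(\mu_i,\nu)-\sQ_{C_i}(\mu_{i-1},\nu)+\sQ_{C_i}(\mu_{i-1},\mu_i)\le2\tau\big(\sF(\nu)-\sF_i\big)+\ip{K_i}{\Sigma_\nu-\Sigma_i}.
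\end{equation}
Suppose that $\mu_{i-1},\mu_i\in\cK_\kappa$, $M_2(\nu)\le R$, and $\tau\Lambda\le2/\kappa$. Put $\epsilon_i=c(\Lambda\tau+D_i)$ for a suitable $c=c(\kappa,R,d)$. Then $w_i\asymp D_i$, we have $|\sQ_i-\sQ_{i-1}|\le\epsilon_i\W_2^2$ on $\cK_\kappa\cup\{M_2\le R\}$, and
\begin{equation}\label{eq:evi-local}
\sQ_i(\mu_i,\nu)-\sQ_i(\mu_{i-1},\nu)+\sQ_i(\mu_{i-1},\mu_i)\le2\tau\big(\sF(\nu)-\sF_i\big)+\epsilon_i\big(\W_2(\mu_i,\nu)^2+w_i^2\big).
\end{equation}
If also $3\epsilon_i\le2/\kappa$, then
\begin{equation}\label{eq:evi-sum}
\sQ_i(\mu_i,\nu)-\sQ_{i-1}(\mu_{i-1},\nu)\le2\tau\big(\sF(\nu)-\sF_i\big)+3\epsilon_i\W_2(\mu_{i-1},\nu)^2.
\end{equation}
\end{proposition}

\begin{proof}
Write $C=C_i$ and $\mu=\mu_{i-1}$. Inserting $-2\|B\|_\F^2\le2\|C\|_\F^2-4\ip CB$ into \eqref{eq:cost} gives
\[
\IGW(\mu,\sigma)^2\le\Psi(\sigma)\coloneqq\|\Sigma_\mu-C\|_\F^2+\|\Sigma_\sigma-C\|_\F^2+2\W_C^2(\mu,\sigma),\qquad\sigma\in\cP_2.
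\]
The aligned coupling shows that equality holds at $\sigma=\mu_i$. Hence $\mu_i$ minimizes $2\tau\sF+\Psi$.

Take the triple $(X,Y,Z)$ of Lemma \ref{lem:geodesics} with $A=C$ and laws $\mu,\mu_i,\nu$, and set $N=\EE[(Y-Z)(Y-Z)^\intercal]$. Along the interpolation,
\begin{align*}
\Sigma_{\nu_s}&=(1-s)\Sigma_i+s\Sigma_\nu-s(1-s)N,\\
\W_C^2(\mu,\nu_s)&\le(1-s)\W_C^2(\mu,\mu_i)+s\W_C^2(\mu,\nu)-s(1-s)\ip CN.
\end{align*}
Use these relations and \eqref{eq:convex} in $(2\tau\sF+\Psi)(\nu_s)\ge(2\tau\sF+\Psi)(\mu_i)$, divide by $s$, and let $s\downarrow0$. The terms $\ip CN$ cancel, leaving
\[
\ip{2\Sigma_i-\tau\Lambda I}{N}-2\W_C^2(\mu,\nu)+2\W_C^2(\mu,\mu_i)\le2\tau\big(\sF(\nu)-\sF_i\big)+2\ip{\Sigma_i-C}{\Sigma_\nu-\Sigma_i}.
\]
Now $2(\Sigma_i-C)=\Sigma_i-\Sigma_{i-1}+K_i$, and
\[
2\ip{\Sigma_i-\Sigma_{i-1}}{\Sigma_\nu-\Sigma_i}=\|\Sigma_\nu-\Sigma_{i-1}\|_\F^2-\|\Sigma_\nu-\Sigma_i\|_\F^2-\|\Sigma_i-\Sigma_{i-1}\|_\F^2.
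\]
Since $(Y,Z)$ couples $\mu_i$ and $\nu$, this proves \eqref{eq:evi}.

On $\cK_\kappa$, the bounds \eqref{eq:upper} and \eqref{eq:aligned} give $D_i^2\lesssim w_i^2\le\tr K_i\le\kappa D_i^2$ and $\|\Sigma_i-\Sigma_{i-1}\|_\F+\|\Sigma_i-C_i\|_\F\lesssim D_i$. By \eqref{eq:weights}, we obtain the bound on $\sQ_i-\sQ_{i-1}$, and we may replace all three weights in \eqref{eq:evi} by $\Sigma_i$ within the error allowed in \eqref{eq:evi-local}. The last term of \eqref{eq:evi} is at most $cD_iw_i\W_2(\mu_i,\nu)$, which is also within that error. Finally, \eqref{eq:evi-sum} follows from $\W_2(\mu_i,\nu)^2\le2\W_2(\mu_{i-1},\nu)^2+2w_i^2$ and $\sQ_i(\mu_{i-1},\mu_i)\ge2w_i^2/\kappa$.
\end{proof}

\subsection{Existence of discrete solutions and length estimates}\label{sec:apriori}

\begin{proposition}[A priori estimates]\label{prop:apriori}
Let $\mu_0$ be admissible or in $\dom(\sF)$. Discrete solutions exist for all $\tau>0$. They satisfy $D_1\lesssim\omega(\tau)$ for $\tau\le1$, and
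\[
\lim_{h\downarrow0}\limsup_{\tau\downarrow0}\ h\,\sF\big(\bar\mu_\tau(h)\big)^+=0.
\]
Any sequence of discrete solutions with $\tau\to0$ has a subsequence along which $\ell_\tau(t)\to\ell(t)$ and $\Sigma_{\bar\mu_\tau(t)}\to S_t$ locally uniformly on $[0,\infty)$, with $\ell$ and $S$ locally absolutely continuous.
\end{proposition}

\begin{proof}
The functional is bounded below near a point of its domain. Convexity along geodesics from that point gives $\sF\ge-c(1+M_2)$. Since $M_2(\nu)\le\sqrt d\,\IGW(\nu,\delta_0)$, it follows that
\begin{equation}\label{eq:lower}
\sF(\nu)\ge-c\big(1+\IGW(\mu_0,\nu)\big).
\end{equation}
Minimizing sequences for \eqref{eq:scheme} thus have bounded second moments, and a minimizer exists by weak compactness. An orthogonal image of it is aligned with $\mu_{i-1}$. Testing the first step with a near minimizer for $\omega(\tau)$ gives $D_1^2\lesssim\omega(\tau)^2+\tau(1+D_1)$. As $\omega(\tau)^2\ge\tau$, we get $D_1\lesssim\omega(\tau)$.

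Suppose that $\sF_m<\infty$, $\IGW(\mu_0,\mu_m)\le1$, and $(n-m)\tau\le T$. By \eqref{eq:basic}, \eqref{eq:lower}, and Cauchy-Schwarz, $H=\sum_{m<i\le n}D_i^2/\tau$ satisfies $H\le2\sF_m+c(2+\sqrt{TH})$. Hence
\begin{equation}\label{eq:energy}
\sum_{m<i\le n}D_i^2/\tau\le c_T(1+\sF_m^+).
\end{equation}
We claim that, for some $t_0>0$ and with $\Omega(t)=\int_0^t\omega(s)\,ds/s$,
\begin{equation}\label{eq:layer}
\ell_\tau(h)\lesssim\Omega(2h),\qquad h\,\sF\big(\bar\mu_\tau(h)\big)^+\lesssim\omega(h)^2,\qquad\tau\le h\le t_0.
\end{equation}
For $\mu_0\in\dom(\sF)$ this follows from \eqref{eq:energy} with $m=0$.

For admissible $\mu_0$, fix $r\in(0,1]$ so small that, whenever $\tau\le r$ and $\sum_{i\le n}D_i\le r$, the iterates $\mu_0,\ldots,\mu_n$ lie in a fixed $\cK_\kappa$ and \eqref{eq:evi-sum} holds for $i\le n$ and $\W_2(\mu_0,\nu)\le1$. This is possible by \eqref{eq:aligned}. Let $t_0\le r$ satisfy $2\omega(t_0)^2\le1$, and assume that $n\tau\le t_0$ and $\sum_{i\le n}D_i\le r$. Choose $\nu$ attaining the infimum for $\omega(n\tau)^2$ within a factor $2$. By \eqref{eq:evi-sum} and \eqref{eq:lower}, $y_i=\sQ_i(\mu_i,\nu)$ satisfies
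\[
y_i+2\tau\sF_i^+\le(1+c\epsilon_i)y_{i-1}+c\tau\big(1+\sF(\nu)^+\big),\qquad i\le n.
\]
Since $\sum_{i\le n}\epsilon_i\lesssim1$ and $\sF_i$ is nonincreasing, the discrete Gr\"onwall lemma gives $n\tau\sF_n^+\lesssim\omega(n\tau)^2$. Then \eqref{eq:energy} gives $\sum_{n<i\le2n}D_i\lesssim\omega(n\tau)$. We apply this successively with $n=1,2,4,\ldots$. As $\omega$ is nondecreasing, we obtain
\[
\sum_{i\le2n}D_i\lesssim\omega(\tau)+\sum_{2^j\le n}\omega(2^j\tau)\lesssim\Omega(2n\tau).
\]
The constants do not depend on $t_0$. For $t_0$ small, this bound and the bound on $D_1$ are below $r$, so the induction continues as long as $n\tau\le t_0$. Choosing $n=2^k$ with $h/2<n\tau\le h$ proves \eqref{eq:layer}.

By Helly's theorem, a subsequence of $\ell_\tau$ converges pointwise to a nondecreasing $\ell$. By \eqref{eq:energy} and \eqref{eq:layer}, $\ell\in H^1(h,T)$ for all $0<h<T$, and $\ell(0+)=0$. So $\ell$ is locally absolutely continuous and the convergence is locally uniform. The assertion on covariances follows from $\|\Sigma_i-\Sigma_{i-1}\|_\F\le\sqrt2D_i$ and the Arzel\`a-Ascoli argument.
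\end{proof}

\subsection{Uniqueness of the gradient flow}\label{sec:unique}

\begin{proposition}[Stability]\label{prop:unique}
Let $\rho,\rho':[0,T]\to\cK_\kappa$ be IGW gradient flows with fields $v,v'$. With $c=c(\kappa,d)$,
\[
\W_2(\rho_t,\rho_t')\le c\exp\Big(c\int_0^t\big(\Lambda+\|v_s\|+\|v_s'\|\big)ds\Big)\W_2(\rho_0,\rho_0').
\]
Moreover, for $\kappa^{-1}I\preceq A\preceq\kappa I$, $\nu\in\cK_\kappa\cap\dom(\sF)$, and a.e.\ $t$,
\begin{equation}\label{eq:evi-cont}
\frac d{dt}\sQ_A(\rho_t,\nu)\le2\big(\sF(\nu)-\sF(\rho_t)\big)+c\big(\Lambda+\|v_t\|\big)\big(\W_2(\rho_t,\nu)^2+\|A-S_t\|_\F^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:derivative} to the $A$-optimal coupling of $\rho_t,\nu$ from Lemma \ref{lem:geodesics}. Then $\sQ_A(\rho_s,\nu)\le J(s)$ with equality at $s=t$, so the two derivatives agree at $t$ whenever both exist. Combining \eqref{eq:derivative}, \eqref{eq:single}, \eqref{eq:subgradient}, and $\|\dot S_t\|_\F\lesssim\|v_t\|$ gives \eqref{eq:evi-cont}.

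The function $e(t)=\sQ_{S_t}(\rho_t,\rho'_t)$ is absolutely continuous. For a.e.\ $t$, take the $S_t$-optimal coupling $(X,Z)$ of $\rho_t,\rho_t'$ from Lemma \ref{lem:geodesics}, and extend it by $X_s\sim\rho_s$ and $Z_s\sim\rho'_s$ as in Lemma \ref{lem:derivative}. We have
\[
e(s)\le2\EE\ip{X_s-Z_s}{S_s(X_s-Z_s)}+\tfrac12\|S_s-S_s'\|_\F^2,
\]
with equality at $s=t$. So $\dot e(t)$ is the sum of $2\EE\ip{X-Z}{\dot S_t(X-Z)}$ and of the expressions \eqref{eq:derivative} for the two curves, with $A=S_t$. When \eqref{eq:subgradient} is applied at both endpoints, the values of $\sF$ cancel. Thus $\dot e\lesssim(\Lambda+\|v_t\|+\|v_t'\|)e$, and we conclude by Gr\"onwall's lemma and \eqref{eq:weights}.
\end{proof}

\subsection{2-Wasserstein convergence of discrete solutions}\label{sec:limit}

We state the passage to the limit for general approximate solutions, since it is needed again in Section \ref{sec:collapse}.

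\begin{lemma}[Limits of approximate solutions]\label{lem:closure}
Let $\gamma^n:[0,T]\to\cK_\kappa$ have covariances $S^n_t$, with $\gamma_0^n$ convergent in $\W_2$. Let $f_n:(0,T]\to\RR$ be nonincreasing and uniformly bounded below, with $\sF(\gamma_t^n)\le f_n(t)$ and $\lim_{h\downarrow0}\limsup_nhf_n(h)^+=0$. Let $a\ge0$ be integrable, write $\alpha=\int_s^ta$, and suppose that as $n\to\infty$:
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $\W_2(\gamma_s^n,\gamma_t^n)\le\alpha+o(1)$, uniformly in $0\le s\le t\le T$;
\item for fixed $0<s<t\le T$ and $R$, uniformly over $\nu$ with $\sF(\nu)\le R$ and $M_2(\nu)\le d\kappa+1$,
\[
\sQ_{S_t^n}(\gamma_t^n,\nu)-\sQ_{S_s^n}(\gamma_s^n,\nu)\le2(t-s)\big(\sF(\nu)-f_n(t)\big)+\alpha\big(\W_2(\gamma_s^n,\nu)^2+\alpha^2\big)+o(1).
\]
\end{enumerate}
Then $\gamma^n$ converges uniformly in $\W_2$ to an IGW gradient flow, with a field satisfying $\|v_t\|\le\kappa a(t)$.
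\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take any sequence of discrete solutions with $\tau\to0$, and pass to a subsequence as in Proposition \ref{prop:apriori}. Let $T_*\in(0,\infty]$ be the first time at which $S$ is singular, and let $T<T_*$. Up to time $T$, the iterates eventually lie in a fixed $\cK_\kappa$, and $\max_iD_i\to0$. We apply Lemma \ref{lem:closure} to $\gamma^n=\bar\mu_\tau$, with $f_n=\sF\circ\bar\mu_\tau$ and $a=c(\Lambda+\ell')$. Condition (i) follows from $w_i\lesssim D_i$. Condition (ii) follows by summing \eqref{eq:evi-sum} over $\lceil s/\tau\rceil<i\le\lceil t/\tau\rceil$, using (i) and the monotonicity of $\sF_i$.

We obtain a flow $\rho$ on $[0,T_*)$ with covariance $S$. By Proposition \ref{prop:unique}, any other flow from $\mu_0$ agrees with $\rho$ on their common interval. It cannot be defined at $T_*$, as its covariance would be singular there. So $T_*$ and $\rho$ do not depend on the sequence, and all discrete solutions converge to $\rho$ locally uniformly on $[0,T_*)$.

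If $T_*<\infty$, then \eqref{eq:chain} gives $\W_2(\rho_s,\rho_t)\lesssim|\ell(t)-\ell(s)|^{1/3}$ on $[0,T_*)$. Hence $\rho$ has a limit at $T_*$. This limit has covariance $S_{T_*}$, and it has finite energy by lower semicontinuity.
\end{proof}

\subsection{Exact order of the error}\label{sec:rate}

The next lemma compares a sequence with a curve that lags one step behind it. Because of this lag, neither the energy nor the slope of the initial point enters.

\begin{lemma}[Comparison with the first step]\label{lem:compare}
Let $(\cX,\sd)$ be a pseudometric space, $\sF:\cX\to\RR\cup\{\infty\}$, $x_0\in\cX$, $x_1,\ldots,x_n\in\dom(\sF)$, and $w_i=\sd(x_{i-1},x_i)$. Let $u:[0,(n-1)\tau]\to\cX$ be absolutely continuous, with $u_0=x_0$ and $u_t\in\dom(\sF)$ a.e. Let $\sq_1,\ldots,\sq_n$ be squares of pseudometrics with $k^{-1}\sd^2\le\sq_i\le k\sd^2$. Suppose that numbers $\epsilon_i\ge0$ and an integrable $a\ge0$ satisfy:
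\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $|\sq_i-\sq_{i-1}|\le\epsilon_i\sd^2$ for $i\ge2$;
\item for $i\ge1$ and $z\in\dom(\sF)$,
\[
\sq_i(x_i,z)-\sq_i(x_{i-1},z)+\sq_i(x_{i-1},x_i)\le2\tau\big(\sF(z)-\sF(x_i)\big)+\epsilon_i\big(\sd(x_i,z)^2+w_i^2\big);
\]
\item for $i\ge2$, $z\in\{x_{i-1},x_i\}$, and a.e.\ $t\in I_i\coloneqq[(i-2)\tau,(i-1)\tau]$,
\[
\tfrac d{dt}\sq_i(u_t,z)\le2\big(\sF(z)-\sF(u_t)\big)+a(t)\big(\sd(u_t,z)^2+w_i^2\big).
\]
\end{enumerate}
If $\beta_i\coloneqq k\big(\epsilon_{i-1}+\epsilon_i+\int_{I_i}a\big)\le1/48$ for $2\le i\le n$, then
\[
\sd(x_{i-1},u_t)\le7k\exp\Big(31\sum_{j=2}^n\beta_j\Big)w_1,\qquad t\in I_i,\quad2\le i\le n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The lower bound in \eqref{eq:exact} follows by letting $t\downarrow0$. For the upper bound, fix $T'\in(T,T_*)$. The preceding proof applies to every sequence of discrete solutions. Hence, on $[0,T']$ and uniformly over discrete solutions with small $\tau$, the iterates and $\rho$ lie in a fixed $\cK_\kappa$, $\ell_\tau(T')$ is bounded, and $\max_iD_i\to0$.

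We use Lemma \ref{lem:compare} on $(\cK_\kappa,\W_2)$ with $x_i=\mu_i$, $\sq_i=\sQ_i$, $u=\rho$, and $n=\lceil T/\tau\rceil+1$. Proposition \ref{prop:evi} gives (a) and (b). Inequality \eqref{eq:evi-cont} gives (c) with $a=c(\Lambda+\|v_t\|)$, because $\|\Sigma_i-S_t\|_\F\lesssim\W_2(\rho_t,z)+w_i$ for $z\in\{\mu_{i-1},\mu_i\}$. We have $\max_i\beta_i\to0$ and
\begin{equation}\label{eq:beta}
\sum_i\beta_i\le c(\kappa,d)\Big(\Lambda T'+\ell_\tau(T')+\int_0^{T'}\|v_t\|\,dt\Big).
\end{equation}
Since $\bar\mu_\tau(t)=\mu_{i-1}$ for $t\in((i-2)\tau,(i-1)\tau]$, this proves \eqref{eq:exact}.

It remains to estimate $w_1\asymp D_1$. Proposition \ref{prop:apriori} gives $w_1\lesssim\omega(\tau)\to0$. If $\sF_0<\infty$, then $\sF_1\to\sF_0$ by lower semicontinuity, and \eqref{eq:basic} gives $w_1=o(\sqrt\tau)$. If the slope is finite, \eqref{eq:basic} gives $w_1^2\lesssim\tau\big(|\partial\sF|(\mu_0)+o(1)\big)w_1$. Conversely, \eqref{eq:basic} and lower semicontinuity of the slope give $|\partial\sF|(\mu_0)\lesssim\liminf_{\tau\to0}w_1/\tau$.
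\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $m=\lceil1/\tau\rceil$. For small $\tau$, the iterates $\mu_i$ with $i\ge m$ lie in a fixed sublevel set. This set is bounded, weakly compact, and contained in $\cP_2^{\ac}$. So all iterates, and the curve $\rho$, lie in a single $\cK_\kappa$. By \eqref{eq:basic}, the gaps $e_i=\sF_i-\inf\sF$ satisfy
\[
e_i\le|\partial\sF|(\mu_i)^2/(2\lambda)\lesssim D_i^2/\tau^2\le2(e_{i-1}-e_i)/\tau,\qquad i>m.
\]
Thus $e_{jm}$ decays geometrically in $j$, uniformly in $\tau$. Since $\sum_{jm<i\le(j+1)m}D_i\le\sqrt{2m\tau e_{jm}}$, the total length $\sum_iD_i$ is bounded uniformly in $\tau$. Also $D_i^2\le2\tau e_m$ for $i>m$, so $\sup_iD_i\to0$. As $\Lambda=0$, Lemma \ref{lem:closure} gives $\|v_t\|\lesssim\ell'(t)$, which is integrable on $[0,\infty)$. Therefore $\sup_i\beta_i\to0$, and the right side of \eqref{eq:beta} is bounded independently of $T'$.
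\end{proof}

\subsection{Convexity along generalized IGW geodesics}

\begin{proof}[Proof of Theorem \ref{thm:old}]
Write $\sd=\IGW$. By \eqref{eq:basic}, $\sum_iD_i^2\le2\tau(\sF_0-\inf\sF)$. Up to time $T+1$, the iterates therefore lie in a set $\cX=\{\sF\le\sF_0,\ M_2\le R\}$. This set is weakly compact, so it lies in some $\cK_\kappa$. It is complete for $\sd$, since by lower semicontinuity a $\sd$-Cauchy sequence converges to each of its weak cluster points.

We first check condition (b) of Lemma \ref{lem:compare} with $\sq_i=\sd^2$ and $\epsilon_i=c(\tau+D_i)$, by the computation behind \cite[Lemma 4.3]{Z}. Let $\nu\in\cX$ satisfy $\sd(\mu_{i-1},\nu)\le1/\kappa$, and let $\tau$ be so small that $D_i\le1/\kappa$. By invariance we may assume that $\nu$ is aligned with $\mu_{i-1}$. Glue the aligned couplings into a triple $(X,Y,Z)$ with laws $\mu_{i-1},\mu_i,\nu$. By \eqref{eq:aligned}, both couplings have $\tr K\le1/\kappa$, so their cross-covariances are nonsingular. We have
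\[
G\big((1-s)Y+sZ\big)=(1-s)G(Y)+sG(Z)-s(1-s)G(Y-Z)
\]
and $\|G(Y-Z)\|_2\le\|Y-Z\|_2^2$. Put $\Delta=\|G(Y)-G(Z)\|_2$. Testing \eqref{eq:scheme} with $\nu_s$ and letting $s\downarrow0$ gives
\[
\Delta^2-\sd(\mu_{i-1},\nu)^2+D_i^2\le2\tau\big(\sF(\nu)-\sF_i\big)+2\tau\Lambda\Delta^2+2D_i\|Y-Z\|_2^2.
\]
Here $\Delta\ge\sd(\mu_i,\nu)$. The triangle inequality through $X$ and \eqref{eq:aligned} give $\Delta+\|Y-Z\|_2\lesssim\sd(\mu_i,\nu)+D_i$, and (b) follows. If instead $\sd(\mu_{i-1},\nu)>1/\kappa$, then (b) holds for a large enough $c$. Indeed, its left side is $O(D_i)$, its energy term is $O(\tau)$, and $\sd(\mu_i,\nu)^2+D_i^2\ge1/(2\kappa^2)$.

Choose a sequence $\tau\to0$ along which $\ell_\tau$ converges uniformly to an absolutely continuous $\ell$, as in Proposition \ref{prop:apriori}. Summing (b) gives conditions (i) and (ii) of Lemma \ref{lem:closure} for $\nu\in\cX$, with $a=c(1+\ell')$ and with $\sd^2$ in place of both $\W_2^2$ and $\sQ$. Step 1 of the proof of that lemma, with no weights to change, shows that the sequence is uniformly Cauchy for $\sd$. Let $\rho_t$ be a weak cluster point of $\bar\mu_\tau(t)$. Then $\sd(\rho_s,\rho_t)\le\alpha$, and
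\[
\sd(\rho_t,\nu)^2-\sd(\rho_s,\nu)^2\le2(t-s)\big(\sF(\nu)-\sF(\rho_t)\big)+\alpha\big(\sd(\rho_s,\nu)^2+\alpha^2\big).
\]
Dividing by $t-s$ and letting $s\uparrow t$ gives (c). Condition (a) is trivial, so Lemma \ref{lem:compare} gives the upper bound for every discrete solution with small $\tau$. In particular, the limits for different $T$ are at zero distance on their common interval, and can be joined into one curve. The lower bound and the estimates on $D_1\asymp w_1$ follow as in Theorem \ref{thm:main}(2).
\end{proof}

\section{Degeneration of the Covariance}\label{sec:collapse}

The time $T_*$ can be finite. For $\sF=M_2/2$, the field $v_t(x)=-\frac14S_t^{-1}x$ solves \eqref{eq:single}, and $S_t=S_0-tI/2$. This agrees with the near-singular covariances seen in the experiments of \cite{Z}. We now study the scheme beyond $T_*$.

\subsection{Loss of convergence}

A direction that has collapsed may later reopen, and the scheme need not determine its new shape.

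\begin{proposition}[Several limits]\label{prop:counter}
On $\cP_2(\RR^2)$, the functional
\[
\sF(\mu)=\frac12\int\big(\|x\|^2-1\big)^2d\mu+\frac12\|\Sigma_\mu\|_\F^2
\]
satisfies Assumption \ref{ass:main}. If $\mu_0$ is uniform on the four points $(\pm3,\pm1)$, there are two convergent families of discrete solutions whose limits are at positive IGW distance for all large $t$. If $\mu_0=\delta_0$, the same holds for all $t>0$.
\end{proposition}

\begin{proof}
The first term is covered by Remark \ref{rem:examples}. The second is weakly lower semicontinuous and convex along every coupling, since $\|\Sigma_\mu\|_\F$ is the supremum of $\int\ip x{Bx}d\mu$ over $B\succeq0$ with $\|B\|_\F\le1$.

For $b\in[0,\infty)^2$, set $f(b)=\frac12(b_1+b_2-1)^2+\frac12\|b\|^2$. If $b,b'$ are the ordered eigenvalues of $\Sigma_\nu,\Sigma_{\nu'}$, then
\begin{equation}\label{eq:spectral}
\sF(\nu)\ge f(b),\qquad\IGW(\nu,\nu')\ge\|b-b'\|.
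\end{equation}
The first bound is Jensen's inequality. The second is the Hoffman-Wielandt inequality for the integral operators with kernels $G(X)$ and $G(Y)$, whose nonzero eigenvalues are those of the covariances.

Let $\nu(b,\theta)$ be the law of $(\sqrt{b_1}\,\zeta_1,\sqrt{b_2}\,\zeta_2)$, where $\zeta_1,\zeta_2$ are independent random signs with means $0$ and $\theta$. Its energy is $f(b)$. Coupling $\nu(b,\theta)$ and $\nu(b',\theta)$ by the same signs costs $\|b-b'\|^2$ and gives a nonnegative diagonal cross-covariance. Let $(b^i)$ be the Euclidean proximal sequence of $f$ on $[0,\infty)^2$ with step $\tau$. By \eqref{eq:spectral} and the symmetry of $f$, passing from $\nu(b^{i-1},\theta)$ to $\nu(b^i,\theta)$ is a step of \eqref{eq:scheme}. When $b_2^i=0$, the measure $\nu(b^i,\theta)$ does not depend on $\theta$, so $\theta$ may be changed at that step.

As $\tau\to0$, the sequence $(b^i)$ converges locally uniformly to the constrained gradient flow $b(t)$ of the strongly convex function $f$. This flow tends to $(\frac13,\frac13)$ as $t\to\infty$. For $b^0=(9,1)$, and until $b_2$ vanishes,
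\[
b_1-b_2=8e^{-t},\qquad b_1+b_2=\tfrac13\big(2+28e^{-3t}\big).
\]
So $b_2$ reaches zero before time $\log2$, with $b_1>4$. Since $\partial_2f=b_1+2b_2-1$, it stays zero on an interval on which $b_1>3$. On that interval $b_2^i\to0$ uniformly, while $b_2^i>0$ forces $b_2^i\le b_2^{i-1}-\tau$. For small $\tau$, we thus have $b_2^i=0$ at some step in that interval. We may keep $\theta=0$ or switch there to $\theta=1$. For large $t$, the resulting limits $\nu(b(t),0)$ and $\nu(b(t),1)$ have four and two atoms. They are not orthogonal images of each other, so their IGW distance is positive by \eqref{eq:aligned}. For $b^0=0$, we have $b_1(t)=b_2(t)>0$ for $t>0$, and $\theta$ is free from the start.
\end{proof}

\subsection{Convergence through degeneration}

Reopening is prevented by the condition
\begin{equation}\label{eq:monotone}
\sF(B_\sharp\mu)\le\sF(\mu)\qquad\text{for all }\mu\in\cP_2\text{ and all matrices with }\|B\|_{\mathrm{op}}\le1.
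\end{equation}
It holds for potential and interaction energies whose radial profiles are nondecreasing. It also holds for every invariant functional that is convex along all couplings, because a contraction is a convex combination of orthogonal matrices. For a subspace $E\subset\RR^d$, the restriction of $\sF$ to $\cP_2(E)$ inherits Assumption \ref{ass:main} whenever it is proper.

\begin{theorem}[Global convergence]\label{thm:collapse}
Let $\sF$ satisfy Assumption \ref{ass:main} and \eqref{eq:monotone}, and let $\mu_0\in\dom(\sF)$ have arbitrary covariance. As $\tau\to0$, all discrete solutions converge in $\W_2$, locally uniformly on $[0,\infty)$, to the same continuous curve $\rho$. There are times $0=T_0<\cdots<T_k=\infty$, with $k\le d+1$, such that on $[T_j,T_{j+1})$ the curve is the maximal IGW gradient flow from $\rho_{T_j}$ in $\cP_2(E_j)$, where $E_j$ is the range of $\Sigma_{\rho_{T_j}}$. If $E_j=\{0\}$, this flow is understood to be constant.
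\end{theorem}

\begin{proof}
We first show that the covariances decrease. Let $(X,Y)$ be the aligned coupling of $\mu_{i-1},\mu_i$. For $B\succeq0$ and small $s>0$, replacing $Y$ by $(I-sB)Y$ does not increase $\sF$, so it cannot decrease \eqref{eq:cost}. Differentiating at $s=0$ gives $\ip B{C_i^2-\Sigma_i^2}\ge0$. Hence $\Sigma_i^2\preceq C_i^2$, and $\Sigma_i\preceq C_i$ by operator monotonicity of the square root. Since $K_i=\Sigma_{i-1}+\Sigma_i-2C_i\succeq0$, we obtain
\begin{equation}\label{eq:order}
\Sigma_i\preceq C_i\preceq\Sigma_{i-1},\qquad K_i\preceq\Sigma_{i-1}-\Sigma_i.
\end{equation}

Assume inductively that all discrete solutions converge on $[0,T_j]$. Then $\rho_{T_j}\in\dom(\sF)$. Let $P$ be the orthogonal projection onto $E=E_j$. If $E=\{0\}$, then \eqref{eq:order} gives uniform convergence to $\delta_0$ on $[T_j,\infty)$, and we are done. Otherwise, take any sequence of discrete solutions, and pass to a subsequence as in Proposition \ref{prop:apriori}. Let $T'\in(T_j,\infty]$ be the first time after $T_j$ at which $S$ is singular on $E$, and fix $T\in(T_j,T')$. With $m=\lceil T_j/\tau\rceil$, we have, for small $\tau$ and uniformly in $m\le i\le\lceil T/\tau\rceil$,
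\begin{equation}\label{eq:gap}
\ip{I-P}{\Sigma_i}\le\ip{I-P}{\Sigma_m}=o(1),\qquad\Sigma_i+I-P\succeq c^{-1}I.
\end{equation}
We draw three consequences. First, the first bound in \eqref{eq:chain} gives
\begin{equation}\label{eq:collapse-i}
\W_2\big(\bar\mu_\tau(s),\bar\mu_\tau(t)\big)\lesssim\ell(t)-\ell(s)+o(1),\qquad T_j\le s\le t\le T.
\end{equation}
Second, summing over $m<i\le\lceil T/\tau\rceil$ and using \eqref{eq:aligned}, \eqref{eq:order}, and \eqref{eq:energy},
\[
\sum_i\tr K_i\lesssim\sum_i\ip{\Sigma_i+I-P}{K_i}\le2\sum_iD_i^2+\ip{I-P}{\Sigma_m}=o(1).
\]
Third, let $(Y,Z)$ be any coupling of $\mu_i$ with some $\nu\in\cP_2(E)$, and let $N=\EE[(Y-Z)(Y-Z)^\intercal]$. Then $\ip{I-P}N=\ip{I-P}{\Sigma_i}$, so $\tr N\lesssim\ip{\Sigma_i}N+o(1)$. The first term of \eqref{eq:evi} is therefore at least $(1-c\tau)\sQ_i(\mu_i,\nu)-o(\tau)$. Since $C_i\preceq\Sigma_{i-1}$, it follows that
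\begin{equation}\label{eq:collapse-ii}
\sQ_i(\mu_i,\nu)-\sQ_{i-1}(\mu_{i-1},\nu)\le2\tau\big(\sF(\nu)-\sF_i\big)+c\tau\W_2(\mu_i,\nu)^2+c\tr K_i+o(\tau),
\end{equation}
uniformly over $\nu\in\cP_2(E)\cap\dom(\sF)$ with bounded second moment.

The projected curves $P_\sharp\bar\mu_\tau$ are within $o(1)$ of $\bar\mu_\tau$ on $[T_j,T]$, and their covariances are uniformly nonsingular on $E$. By \eqref{eq:monotone}, their energies are at most $f_n=\sF\circ\bar\mu_\tau$. By \eqref{eq:collapse-i} and the sum of \eqref{eq:collapse-ii}, they satisfy the hypotheses of Lemma \ref{lem:closure} in $\cP_2(E)$, with $a=c(1+\ell')$. Thus $\bar\mu_\tau$ converges on $[T_j,T')$ to a flow in $\cP_2(E)$. As in the proof of Theorem \ref{thm:main}(1), this is the maximal flow from $\rho_{T_j}$, so neither it nor $T_{j+1}\coloneqq T'$ depends on the sequence.

If $T'<\infty$, the second bound in \eqref{eq:chain} gives $\W_2(\bar\mu_\tau(T),\bar\mu_\tau(t))\lesssim(\ell(T')-\ell(T))^{1/3}+o(1)$ for $T\le t\le T'$, with a constant independent of $T$. So the convergence is uniform on $[T_j,T']$, with a continuous limit. As $\dim E_{j+1}<\dim E_j$, the induction ends after at most $d+1$ stages.
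\end{proof}

\section{Concluding Remarks}

While the covariance is nonsingular, IGW gradient flows are well posed under the same convexity hypothesis as Wasserstein gradient flows, and their implicit scheme has the same order of accuracy. Three questions are not settled here. We do not know whether \eqref{eq:dini} can be relaxed to $\mu_0\in\overline{\dom(\sF)}$; we use it to obtain the finite length on which the stability estimate depends. The functional in Proposition \ref{prop:counter} has $\lambda<0$, and we do not know whether $\lambda\ge0$ alone can replace \eqref{eq:monotone} as a condition for global convergence. Finally, Theorem \ref{thm:old} controls only the IGW error, and does not assert $\W_2$ convergence of the whole scheme under its hypotheses.

\section{Proofs for Section \ref{sec:weighted}}\label{sec:proofs3}

\subsection{Proof of Lemma \ref{lem:aligned}}

Let $C=\EE[XY^\intercal]\succeq0$, so that $K=\Sigma_\mu+\Sigma_\nu-2C$. By \eqref{eq:cost},
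\[
2\,\IGW(\mu,\nu)^2=\|\Sigma_\mu-\Sigma_\nu\|_\F^2+\ip K{\Sigma_\mu+\Sigma_\nu+2C}.
\]
This gives \eqref{eq:aligned}, since $\ip KC\ge0$. For a chain, glue the aligned couplings into $(X_0,\ldots,X_n)$. By \eqref{eq:aligned}, both $\|\Sigma_{\nu_i}-\Sigma_{\nu_{i-1}}\|_\F$ and $\|\Sigma_{\nu_i}(X_i-X_{i-1})\|_2$ are at most $c\,\IGW(\nu_{i-1},\nu_i)$. Telescoping gives
\[
\|\Sigma_{\nu_n}X_n-\Sigma_{\nu_0}X_0\|_2+\|\Sigma_{\nu_n}-\Sigma_{\nu_0}\|_\F\lesssim\ell,
\]
and the first bound in \eqref{eq:chain} follows. For $\eta>0$, let $\Pi$ project onto the eigenspaces of $\Sigma_{\nu_0}$ with eigenvalue at most $\eta$. Then $\|(I-\Pi)(X_n-X_0)\|_2\lesssim\ell/\eta$, while $\|\Pi X_0\|_2^2+\|\Pi X_n\|_2^2\lesssim\eta+\ell$. For $\ell\le1$, letting $\eta\downarrow\ell^{2/3}$ gives the second bound. For $\ell>1$ it follows from $\|X_n-X_0\|_2\le2\sqrt R$. \qed

\subsection{Proof of Lemma \ref{lem:geodesics}}

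Apply the definition of convexity with base $\sigma=A_\sharp\mu$ to obtain $(U,Y,Z)$. By gluing, add $X\sim\mu$ with $AX=U$. Every coupling $(\tilde X,\tilde Y)$ of $\mu,\nu_0$ yields the coupling $(A\tilde X,\tilde Y)$ of $\sigma,\nu_0$. Hence $\EE\ip{A\tilde X}{\tilde Y}\le\EE\ip UY=\EE\ip{AX}Y$, so $(X,Y)$ is $A$-optimal. The same holds for $(X,Z)$.

If $A\succ0$ and $\mu=\nu_0$, then $X=Y$ a.s., so $(Y,Z)$ is $A$-optimal. For $\xi\in\partial\sF(\nu_0)$ we have $\sF(\nu_s)-\sF(\nu_0)\ge s\,\EE\ip{\xi(Y)}{Z-Y}-o(s)$. Comparing with \eqref{eq:convex} as $s\downarrow0$ gives \eqref{eq:subgradient}. The other endpoint is treated by letting $s\uparrow1$. \qed

\subsection{Proof of Lemma \ref{lem:derivative}}

We apply the superposition principle \cite[Theorem 8.2.1]{AGS}, after a change of time that makes $\|v_t\|$ bounded. It provides a process with $\Gamma_t\sim\rho_t$ and $\Gamma_t-\Gamma_s=\int_s^tv_r(\Gamma_r)\,dr$. The map $r\mapsto v_r(\Gamma_r)$ is Bochner integrable in $L^2$. So $\Gamma$ is absolutely continuous in $L^2$, with derivative $v_t(\Gamma_t)$ at every Lebesgue point. At such a point $\dot S_t=L_t+L_t^\intercal$, and gluing $\Gamma$ to $(X,Z)$ along $\Gamma_t=X$ produces $X_s$. Finally,
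\[
J'(t)=4\EE\ip{Av_t(X)}{X-Z}+\ip{\dot S_t}{S_t-\Sigma_\nu},
\]
and $\ip{\dot S_t}{S_t-\Sigma_\nu}=2\EE\ip{\dot S_tX}{X-Z}-\EE\ip{X-Z}{\dot S_t(X-Z)}$. Together with \eqref{eq:xi}, this gives \eqref{eq:derivative}. \qed

\section{Auxiliary Proofs for Section \ref{sec:flows}}\label{sec:proofs4}

\subsection{Proof of Lemma \ref{lem:closure}}

By Proposition \ref{prop:unique}, it suffices to show that every subsequence has a further subsequence converging to a flow. By (i), we may thus assume that $S^n\to S$ uniformly, with $\|S_t-S_s\|_\F\lesssim\alpha$. By \eqref{eq:weights} and (i), each weight in (ii) can be replaced by either $S_s$ or $S_t$, at the cost of a constant factor in front of the term containing $\alpha$.

\medskip\noindent\underline{Step 1: Cauchy property.} Fix $h>0$ with $T/h\in\mathbb N$. Put $t_j=jh$, $\alpha_j=\int_{t_j}^{t_{j+1}}a$, $\bar\alpha=\max_j\alpha_j$, and $e_j=\sQ_{S_{t_j}}(\gamma^n_{t_j},\gamma^m_{t_j})$. For $j\ge1$, apply (ii) on $[t_j,t_{j+1}]$, first to $\gamma^n$ with $\nu=\gamma^m_{t_j}$, and then to $\gamma^m$ with $\nu=\gamma^n_{t_{j+1}}$. When the two inequalities are added, the terms $f_n(t_{j+1})$ cancel. As $n,m\to\infty$,
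\[
e_{j+1}\le(1+c\alpha_j)e_j+2h\big(f_m(t_j)-f_m(t_{j+1})\big)+c\alpha_j^3+o(1).
\]
Condition (i) gives $e_1\lesssim\bar\alpha^2+o(1)$. The discrete Gr\"onwall lemma, the monotonicity of $f_m$, and (i) now yield
\[
\limsup_{n,m\to\infty}\ \sup_{t\le T}\W_2(\gamma_t^n,\gamma_t^m)^2\lesssim\bar\alpha^2+h+\limsup_mhf_m(h)^+.
\]
The right side tends to zero with $h$, so the sequence is uniformly Cauchy.

\medskip\noindent\underline{Step 2: Identification of the limit.} The limit $\rho$ has covariance $S$, satisfies $\W_2(\rho_s,\rho_t)\le\alpha$, and has $\sF(\rho_t)\le\liminf_nf_n(t)<\infty$ for $t>0$. For $\nu\in\dom(\sF)$ with $M_2(\nu)\le d\kappa+1$,
\begin{equation}\label{eq:limit}
\sQ_{S_t}(\rho_t,\nu)-\sQ_{S_t}(\rho_s,\nu)\le2(t-s)\big(\sF(\nu)-\sF(\rho_t)\big)+c\alpha\big(\W_2(\rho_s,\nu)^2+\alpha^2\big).
\end{equation}
By \cite[Theorem 8.3.1]{AGS}, $\rho$ solves the continuity equation with a field of norm at most $a(t)$. Let $\mathrm{Tan}_t$ be the closure of $\{\nabla\varphi:\varphi\in C_c^\infty\}$ in $L^2(\rho_t;\RR^d)$. Let $v_t$ be the projection of that field onto $S_t^{-1}\mathrm{Tan}_t$ for the inner product $\int\ip{\cdot}{S_t\,\cdot}\,d\rho_t$. Projecting on finite spans of a countable dense family shows that $v$ has a Borel version. The projection preserves pairings with gradients, so $(\rho,v)$ solves the continuity equation, and $\|v_t\|\le\kappa a(t)$. Symmetric linear fields belong to $\mathrm{Tan}_t$, so the field $\xi_t$ in \eqref{eq:xi} does as well.

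Fix a Lebesgue point $t$ of $a$ at which Lemma \ref{lem:derivative} applies, and let $(X,Z)$ be an $S_t$-optimal coupling of $\rho_t,\nu$. With $A=S_t$, the left side of \eqref{eq:limit} is at least $J(t)-J(s)$. Dividing by $t-s$ and letting $s\uparrow t$ gives
\[
\EE\ip{\xi_t(X)}{Z-X}\le\sF(\nu)-\sF(\rho_t)+c\,a(t)\W_2(\rho_t,\nu)^2.
\]
Let $(\tilde X,\tilde Z)$ be any other coupling of $\rho_t,\nu$, and put $r=\|\tilde Z-\tilde X\|_2$, so that $\|Z-X\|_2\le\kappa r$. For $\varphi\in C_c^\infty$, Taylor's formula shows that $\EE\ip{\nabla\varphi(X)}{Z-X}$ and $\EE\ip{\nabla\varphi(\tilde X)}{\tilde Z-\tilde X}$ both equal $\int\varphi\,d(\nu-\rho_t)+O_\varphi(r^2)$. Hence
\[
\EE\ip{\xi_t(\tilde X)}{\tilde Z-\tilde X}\le\sF(\nu)-\sF(\rho_t)+(1+\kappa)\|\xi_t-\nabla\varphi\|_{L^2(\rho_t)}\,r+O_{t,\varphi}(r^2).
\]
The restriction on $M_2(\nu)$ is automatic for small $r$, and $\|\xi_t-\nabla\varphi\|_{L^2(\rho_t)}$ can be made arbitrarily small. Thus $\xi_t\in\partial\sF(\rho_t)$, which is \eqref{eq:single}. \qed

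\subsection{Proof of Lemma \ref{lem:compare}}

Write $\sF_i=\sF(x_i)$, $p_i=\sq_i(x_{i-1},x_i)$, and $y_i=\sq_i(x_i,u_{(i-1)\tau})+p_i/2$. Fix $i\ge2$. Apply (b) at index $i-1$ with $z=x_i$, and use $\sq_{i-1}(x_{i-2},x_i)\le2p_{i-1}+2\sq_{i-1}(x_{i-1},x_i)$ and (a). This gives
\begin{equation}\label{eq:drop}
2\tau(\sF_{i-1}-\sF_i)\le(1+\beta_i)(p_{i-1}+p_i).
\end{equation}
For $t\in I_i$, put $\theta=t/\tau-(i-2)\in[0,1]$ and
\[
\phi(t)=(1-\theta)\sq_i(x_{i-1},u_t)+\theta\sq_i(x_i,u_t),\qquad m=p_i+\max_{I_i}\phi.
\]
One of $\sd(x_{i-1},u_t)^2$ and $\sd(x_i,u_t)^2$ is at most $k\phi(t)$. Consequently,
\begin{equation}\label{eq:both}
\sd(z,u_t)^2+w_i^2\le3km,\qquad z\in\{x_{i-1},x_i\}.
\end{equation}
Differentiate $\phi$, using (b) with $z=u_t$ and (c). The values $\sF(u_t)$ cancel, and
\[
\phi'(t)\le2(1-\theta)(\sF_{i-1}-\sF_i)-\frac{p_i}\tau+3km\Big(\frac{\epsilon_i}\tau+a(t)\Big).
\]
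We insert \eqref{eq:drop} and integrate. By (a), $\phi((i-2)\tau)\le(1+\beta_i)\sq_{i-1}(x_{i-1},u_{(i-2)\tau})$, so
\begin{equation}\label{eq:onestep}
\phi(t)+\big(\theta-\tfrac12\big)p_i\le(1+\beta_i)y_{i-1}+4\beta_im,\qquad t\in I_i.
\end{equation}
As $\beta_i\le1/8$, maximizing over $t$ gives $m\le\frac32p_i+\frac98y_{i-1}+\frac12m$. Hence $m\le6y_i+3y_{i-1}$. At $\theta=1$ the left side of \eqref{eq:onestep} is $y_i$, and therefore
\[
(1-24\beta_i)y_i\le(1+13\beta_i)y_{i-1}.
\]
Since $\beta_i\le1/48$, this implies $y_i\le e^{61\beta_i}y_{i-1}$. Finally, $u_0=x_0$ gives $y_1=\frac32p_1\le\frac32kw_1^2$. By \eqref{eq:both},
\[
\sd(x_{i-1},u_t)^2\le27k\max_jy_j\le41k^2\exp\Big(61\sum_{j=2}^n\beta_j\Big)w_1^2,
\]
which proves the lemma. \qed

\end{document}
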